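\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}

\title{Universal consistency of the nearest neighbor rule\\ with non-metric dissimilarities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-nearest neighbor rule needs only a way of ranking the observations, and it is often run with a
dissimilarity that is not symmetric or violates the triangle inequality. The metrics for which it is
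universally consistent have recently been identified. This paper solves the same problem for all continuous
dissimilarities whose balls shrink locally uniformly to their centers. The rule is universally consistent if
and only if the space is a countable union of sets, each of which contributes a bounded amount to the
in-degrees of nearest neighbor graphs. When this condition fails, a single noiseless distribution keeps the
risk close to one for all sample sizes $n$ and all $k\le cn$ simultaneously. We deduce that the fractional
distances $\ell^p$, $0<p<1$, are not universally consistent in any dimension $d\ge2$, which answers a question
left open by Hatko. We also prove that every Bregman divergence with a real analytic generator is universally
consistent, and that this is false for $C^\infty$ generators.
\end{abstract}

\section{Introduction}

In binary supervised classification, a label $Y\in\{0,1\}$ has to be predicted from an observation $X$, with
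the help of $n$ independent copies of the pair $(X,Y)$. A procedure is \emph{universally consistent} if its
risk tends to the smallest possible one whatever the law of $(X,Y)$. The first procedure shown to have this
property was the $k$-nearest neighbor rule in Euclidean space \cite{Stone}. A general account can be found in
\cite{DGL}.

The rule involves two choices: the number $k$ of neighbors, and the function $D(x,y)$ that measures how far a
training point $y$ lies from the query $x$. We are concerned with the second one. Three families of
dissimilarities are in common use.

\begin{itemize}
\item \emph{Norms and metrics.} Stone's theorem holds for every norm on $\RR^d$ (see \cite{Hatko}), but not in
Hilbert space \cite{CG}. Devroye \cite{Devroye} and C\'erou and Guyader \cite{CG} related consistency to the
differentiation of measures. Preiss \cite{Preiss} characterized the complete separable metric spaces in which
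all measures can be differentiated as those of $\sigma$-finite Nagata dimension. Assouad and Quentin de Gromard
\cite{AQ} gave a detailed proof of sufficiency, in the wider setting of symmetric kernels. Following
\cite{CKP}, Pestov \cite{Pestov} proved that the same condition characterizes the metrics that yield a
universally consistent rule. Regression in metric spaces is studied in \cite{GPWW}.

\item \emph{Fractional distances.} The quasi-norms $\ell^p$ with $0<p<1$ were recommended for high dimensional
data in \cite{AHK}; see \cite{MAG} for an empirical assessment. Hatko \cite[Section 3.6]{Hatko} showed that the
cone argument behind Stone's theorem does not apply to them. He left their consistency undecided, and remarked
that a negative answer would be very surprising.

\item \emph{Divergences.} Histograms, spectra and parameters of exponential families are often compared through
the Kullback--Leibler divergence or another Bregman divergence \cite{BMDG}, and dedicated nearest neighbor
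search algorithms exist \cite{Cayton,PW}. These functions are in general asymmetric. Their balls may be
non-convex, and may become arbitrarily elongated as they shrink.
\end{itemize}

The known criterion rests on a covering argument. Balls are selected by decreasing radius, and a center that
is not covered by an earlier ball has, \emph{by symmetry}, a ball that contains no earlier center. This step
is not available for an asymmetric dissimilarity. We replace it by an $L^2$ estimate in which no ball is
selected. Our results fall into three groups.

\paragraph{A necessary and sufficient condition}
We characterize universal consistency by a condition on the in-degrees of nearest neighbor graphs, without
assuming symmetry or any form of the triangle inequality (Corollary \ref{cor:main}). The same condition
characterizes the Cover--Hart inequality \cite{CH} and the differentiation of bounded functions. This extends
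the characterization of \cite{Pestov} beyond metric spaces.

\paragraph{Lower bounds}
If the condition fails, then for every $\epsilon\in(0,1)$ there is a distribution with zero Bayes risk for
which the risks of the $k$-nearest neighbor rules $\Phi_{n,k}$ satisfy
\[
\EE\Big[\min_{1\le k\le \epsilon^2n/256}\R(\Phi_{n,k})\Big]\ge1-\epsilon
\qquad\text{for all } n\ge 256/\epsilon^2 .
\]
Even for metrics this strengthens \cite[Theorem 1.2]{Pestov}, where the distribution is built for a given
sequence $(k_n)$ and the conclusion is that the risk does not tend to zero.

\paragraph{Fractional distances and divergences}
We show that the condition fails for every fractional distance in dimension $d\ge2$. It holds for every
Bregman divergence with a real analytic, strictly convex generator, however degenerate its Hessian may be and
whichever argument is taken by the query. It fails for some $C^\infty$ generator. Finally, every Bregman
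divergence gives a consistent rule when $X$ has a locally bounded density.

\medskip
Section \ref{s:model} introduces the model and the assumptions. The general results are stated in Section
\ref{s:general} and applied to dissimilarities on $\RR^d$ in Section \ref{s:finite}. The longer proofs are
gathered in Appendix \ref{s:proofs}, except for the case of bounded densities, which occupies Appendix
\ref{s:densities}.

We write $|x|$ for the Euclidean norm of a vector and $|E|$ for the Lebesgue measure of a set. For subsets of
$\RR^d$, the notation $2S-S$ stands for $\{2a-b: a,b\in S\}$.

\section{Statistical setting and assumptions}\label{s:model}

\subsection{The classification problem}

Let $\Omega$ be a Polish space, for instance an open subset of $\RR^d$, and let $(X,Y)$ take values in
$\Omega\times\{0,1\}$. We denote by $\mu$ the law of $X$, and by $\eta:\Omega\to[0,1]$ a Borel version of the
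regression function $\eta(x)=\PP(Y=1\mid X=x)$. The risk of a classifier $\Phi:\Omega\to\{0,1\}$ is
$\R(\Phi)=\PP(\Phi(X)\ne Y)$. Its minimum is the Bayes risk $\R^*=\EE\min\{\eta(X),1-\eta(X)\}$. When $\Phi$
is computed from a training sample, $\R(\Phi)$ is understood conditionally on this sample.

\subsection{Nearest neighbors for a dissimilarity}

Fix a function $D:\Omega\times\Omega\to[0,\infty)$, whose first argument will always be the query, and put
\[
B(x,r)=\{y\in\Omega: D(x,y)\le r\}.
\]
The training sample consists of independent copies $(X_i,Y_i)_{1\le i\le n}$ of $(X,Y)$, together with
independent uniform variables $\zeta_i\in[0,1]$ that serve to break ties. Given $x$, we sort the sample by
increasing lexicographic order of $(D(x,X_i),\zeta_i)$ and call the result
$(X_{(i)}(x),Y_{(i)}(x))_{1\le i\le n}$. The $k$-nearest neighbor rule is
\[
\Phi_{n,k}(x)=\one_{\{\hat\eta_{n,k}(x)>1/2\}},\qquad
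\hat\eta_{n,k}(x)=\frac1k\sum_{i=1}^kY_{(i)}(x).
\]
A sequence $(k_n)$ is \emph{admissible} if $k_n\to\infty$ and $k_n/n\to0$. The rule is \emph{consistent} for a
given law of $(X,Y)$ if $\EE\R(\Phi_{n,k_n})\to\R^*$.

\subsection{Standing assumptions}

The first two assumptions only say that $D$ is compatible with the topology of $\Omega$.

\paragraph{Assumption A1} (Continuity) \emph{The function $D$ is continuous, and $D(x,x)=0$ for all $x$.}

\paragraph{Assumption A2} (Locality) \emph{If $x_n\to x$ and $D(x_n,y_n)\to0$, then $y_n\to x$.}

\medskip
Equivalently, \textbf{A2} asks that for every $x$ and every neighborhood $U$ of $x$, there exist a
neighborhood $V$ of $x$ and $s>0$ such that $B(x',s)\subset U$ for all $x'\in V$. In particular $D(x,y)>0$ for
$y\ne x$. Every metric that induces the topology satisfies \textbf{A1} and \textbf{A2}. For divergences, the
following test is convenient.

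\begin{lemma}\label{lem:local}
Let $\Omega\subset\RR^d$ be open and convex. Suppose that $D$ satisfies \textbf{A1}, is positive off the
diagonal, and that $D(x,\cdot)$ is nondecreasing along every ray starting at $x$. Then \textbf{A2} holds.
\end{lemma}

\begin{proof}
Let $x_n\to x$ and let $\Sigma\subset\Omega$ be a small sphere centered at $x$. If $n$ is large and $y_n$ lies
outside $\Sigma$, then the segment $[x_n,y_n]$ meets $\Sigma$, so that $D(x_n,y_n)\ge\min_\Sigma D(x_n,\cdot)$.
This minimum tends to $\min_\Sigma D(x,\cdot)>0$.
\end{proof}

\begin{ex}\label{ex:list}
The following dissimilarities satisfy \textbf{A1} and \textbf{A2}.
\begin{itemize}
\item The fractional distances $\|x-y\|_p=(\sum_{j=1}^d|x^j-y^j|^p)^{1/p}$ on $\RR^d$, with $0<p<1$.
\item Bregman divergences. A \emph{generator} is a strictly convex $C^1$ function $\varphi$ on an open convex
set $\Omega\subset\RR^d$. With
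\[
D_\varphi(a,b)=\varphi(a)-\varphi(b)-\nabla\varphi(b)\cdot(a-b),
\]
it defines two dissimilarities, $D^{(1)}_\varphi(x,y)=D_\varphi(x,y)$ and
$D^{(2)}_\varphi(x,y)=D_\varphi(y,x)$. Lemma \ref{lem:local} applies to both. Indeed, $D^{(2)}_\varphi(x,\cdot)$
is convex with its minimum at $x$, while
$D^{(1)}_\varphi(x,x+sv)=\int_0^s(f'(s)-f'(u))\,du$ for the convex function $f(s)=\varphi(x+sv)$.
\item The $f$-divergences $\sum_jy^jf(x^j/y^j)$ on $(0,\infty)^d$, where $f$ is convex and $C^2$, with
$f(1)=f'(1)=0$ and $f''(1)>0$. They are convex in $y$, so Lemma \ref{lem:local} applies again.
\end{itemize}
\end{ex}

\subsection{The Finite Degree Assumption}

\begin{defi}
A \emph{star} with \emph{hub} $z\in\Omega$ and \emph{leaves} $x_1,\dots,x_m\in\Omega$ is a configuration such
that
\begin{equation}\label{eq:star}
D(x_i,z)<D(x_i,x_j)\qquad\text{for all } i\ne j .
\end{equation}
The \emph{degree} $\deg(A)$ of a set $A\subset\Omega$ is the supremum of the number of leaves of a star whose
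leaves all belong to $A$. The hub need not belong to $A$.
\end{defi}

Thus the hub is the unique nearest neighbor of each leaf within the configuration. The inequalities
\eqref{eq:star} force the leaves to be distinct. They are stable under small perturbations by \textbf{A1}, so a
set and its closure have the same degree.

\paragraph{Assumption A3} (Finite Degree Assumption) \emph{The space $\Omega$ is a countable union of sets of
finite degree.}

\medskip
These sets may be taken closed. When $D$ is a metric, a star amounts to a family of balls that have a common
point and do not contain each other's centers. Assumption \textbf{A3} is then $\sigma$-finite Nagata
dimensionality, by \cite[Proposition 3.2]{Pestov}; the restriction on the radii that appears there is removed
by cutting each set into pieces of small diameter.

\section{General dissimilarities}\label{s:general}

\subsection{Consistency under the Finite Degree Assumption}

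For $x$ in the support of $\mu$, every ball $B(x,r)$ with $r>0$ has positive mass, and we set
\[
Mf(x)=\sup_{r>0}\frac1{\mu(B(x,r))}\int_{B(x,r)}|f|\,d\mu .
\]
The next inequality takes the place of the covering theorem.

\begin{prop}\label{prop:max}
Assume \textbf{A1}, and let $A$ be a Borel set with $\deg(A)=\gamma<\infty$. For every Borel probability
measure $\mu$ and every $f\in L^2(\mu)$,
\[
\|\one_A\,Mf\|_{L^2(\mu)}\le\gamma(\gamma+1)\,\|f\|_{L^2(\mu)} .
\]
\end{prop}

\begin{theo}\label{theo:upper}
Assume \textbf{A1}--\textbf{A3}.
\begin{itemize}
\item[i)] For every Borel probability measure $\mu$ and every bounded Borel function $f$,
\begin{equation}\label{eq:diff}
\lim_{r\downarrow0}\frac1{\mu(B(x,r))}\int_{B(x,r)}|f-f(x)|\,d\mu=0
\qquad\text{for $\mu$-almost every } x .
\end{equation}
\item[ii)] For every law of $(X,Y)$ and every admissible sequence, the rule $\Phi_{n,k_n}$ is consistent.
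Moreover $\limsup_n\EE\R(\Phi_{n,1})\le2\R^*$.
\end{itemize}
\end{theo}

Both results are proved in Section \ref{s:proof_upper}. No restriction is placed on $\mu$, and in particular
ties may occur with positive probability.

\subsection{Non-consistency}

\begin{theo}\label{theo:lower}
Assume that \textbf{A1} and \textbf{A2} hold and that \textbf{A3} fails. For every $\epsilon\in(0,1)$ there is
a law of $(X,Y)$ with $\R^*=0$ such that, for all $n\ge256/\epsilon^2$,
\[
\EE\Big[\min_{1\le k\le\epsilon^2n/256}\R(\Phi_{n,k})\Big]\ge1-\epsilon .
\]
This remains true for any other way of breaking ties between neighbors.
\end{theo}

Since the minimum is inside the expectation, the bound covers every data-driven selection of $k$ in this range,
such as cross-validation. The proof, in Section \ref{s:proof_lower}, places one class on a Cantor set and the
other on the hubs of nested stars. This scheme goes back to Preiss and is the one used in
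\cite{CG,CKP,Pestov}. The additional ingredient is that the branches of each star receive masses proportional
to $1,1/2,1/3,\dots$. The values of $k/n$ at which a query escapes the influence of the hubs then vary from one
query to another, and no single value is favorable to many queries.

Combining the two theorems gives the characterization.

\begin{cor}\label{cor:main}
Under \textbf{A1} and \textbf{A2}, the following statements are equivalent.
\begin{itemize}
\item[a)] Assumption \textbf{A3} holds.
\item[b)] Property \eqref{eq:diff} holds for every $\mu$ and every bounded Borel function $f$.
\item[c)] The rule $\Phi_{n,k_n}$ is universally consistent for every admissible sequence.
\item[d)] The rule $\Phi_{n,k_n}$ is universally consistent for some admissible sequence.
\item[e)] For every law of $(X,Y)$, $\limsup_n\EE\R(\Phi_{n,1})\le2\R^*$.
\end{itemize}
\end{cor}

\begin{proof}
Theorem \ref{theo:upper} shows that a) implies b), and Proposition \ref{prop:risk} in the Appendix shows that
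b) implies c) and e). Clearly c) implies d). By Theorem \ref{theo:lower}, each of d) and e) implies a).
\end{proof}

\section{The finite dimensional case}\label{s:finite}

\subsection{Fractional distances}

\begin{theo}\label{theo:frac}
Let $d\ge2$ and $0<p<1$. The dissimilarity $\|x-y\|_p$ on $\RR^d$ does not satisfy \textbf{A3}. Hence the
conclusion of Theorem \ref{theo:lower} holds, and the nearest neighbor rule is not universally consistent.
\end{theo}

\begin{proof}
We work in the plane of the first two coordinates. By induction on $m$, we build a star with hub $0$ and leaves
$y_j=(a_j,b_j)$, $1\le j\le m$, such that all $b_j\ne0$. The case $m=1$ is trivial. Given such a star, let
$e=(1,0)$. As $\lambda\downarrow0$,
\[
\|e-\lambda y_j\|_p^p=|1-\lambda a_j|^p+\lambda^p|b_j|^p=1+\lambda^p|b_j|^p+O(\lambda).
\]
Since $p<1$, for small $\lambda$ we have $\|e-\lambda y_j\|_p>\|e\|_p>\|\lambda y_j\|_p$ for every $j$. Thus
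$e,\lambda y_1,\dots,\lambda y_m$ are the leaves of a star with hub $0$. Moving $e$ slightly off the first axis
completes the induction.

Translations and dilations preserve stars, so every nonempty open set has infinite degree. By Baire's theorem,
$\RR^d$ is not a countable union of closed sets of finite degree.
\end{proof}

The range of parameters is exact, because $\|\cdot\|_p$ is a norm when $p\ge1$ or $d=1$. Note that
$\|x-y\|_p^p$ is a metric. Once the stars have been constructed, the bare failure of consistency can therefore
also be read off from \cite{Pestov}. Related failures of the Besicovitch covering property for homogeneous
distances are studied in \cite{LR}.

\subsection{Analytic dissimilarities}

Let $\Omega$ be an open subset of $\RR^d$ and let $D$ be real analytic on $\Omega\times\Omega$. We denote by
$G(x)$ the Hessian matrix of $y\mapsto D(x,y)$ at $y=x$. It is positive semidefinite.

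\paragraph{Assumption A4} (No null curve) \emph{There is no $C^1$ curve $c:(0,1)\to\Omega$ such that
$c'(s)\ne0$ and $G(c(s))\,c'(s)=0$ for all $s$.}

\begin{theo}\label{theo:analytic}
A real analytic dissimilarity that satisfies \textbf{A1}, \textbf{A2} and \textbf{A4} also satisfies
\textbf{A3}. The associated nearest neighbor rule is therefore universally consistent for every admissible
sequence.
\end{theo}

This applies to the $f$-divergences of Example \ref{ex:list} with analytic $f$, which include the
Kullback--Leibler, $\chi^2$ and Jensen--Shannon divergences. In these cases $G$ is invertible, small balls are
close to ellipsoids of locally bounded eccentricity, and \eqref{eq:diff} could also be obtained from Morse's
covering theorem \cite{Morse}. The difficulty lies in the set where $G$ is singular. It may carry all the mass
of $\mu$, and the balls centered on it have unbounded eccentricity. In Section \ref{s:proof_analytic} we
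stratify this set and bound the degree locally in terms of a {\L}ojasiewicz exponent of $D$.

Assumption \textbf{A4} cannot simply be dropped. The fourth power of the Kor\'anyi distance on the Heisenberg
group is a polynomial, and the corresponding rule is not universally consistent \cite{Pestov}.

\subsection{Bregman divergences}

For Bregman divergences no condition on the Hessian is needed, but the regularity of the generator matters.

\begin{theo}\label{theo:bregman}
\leavevmode
\begin{itemize}
\item[i)] If the generator $\varphi$ is real analytic, then $D^{(1)}_\varphi$ and $D^{(2)}_\varphi$ satisfy
\textbf{A3}, and both rules are universally consistent.
\item[ii)] For every $d\ge2$, there is a $C^\infty$ generator $\varphi$ on $\RR^d$ such that $D^{(2)}_\varphi$
violates \textbf{A3}, and a generator $\psi$ on $\RR^d$ such that $D^{(1)}_\psi$ violates \textbf{A3}. The
conclusion of Theorem \ref{theo:lower} holds for these two rules.
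\end{itemize}
\end{theo}

The proof is given in Section \ref{s:proof_bregman}. We do not decide whether $\psi$ can also be chosen
$C^\infty$. Our last result shows that a Bregman divergence can only fail on an irregular marginal law.

\begin{theo}\label{theo:density}
Let $\varphi$ be any generator, and suppose that $\mu$ has a Lebesgue density that is bounded on compact
subsets of $\Omega$. For every regression function and every admissible sequence, the rules based on
$D^{(1)}_\varphi$ and on $D^{(2)}_\varphi$ are consistent.
\end{theo}

The balls of $D^{(2)}_\varphi$ are convex, and a Vitali type selection is enough to handle them. The main point
of Theorem \ref{theo:density} is the case of $D^{(1)}_\varphi$, whose balls are only star-shaped.

\begin{thebibliography}{99}

\bibitem{AHK} C.~C. Aggarwal, A.~Hinneburg and D.~A. Keim. On the surprising behavior of distance metrics in
high dimensional space. In \emph{Proc. ICDT}, 420--434, 2001.

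\bibitem{AQ} P.~Assouad and T.~Quentin de Gromard. Recouvrements, d\'erivation des mesures et dimensions.
\emph{Rev. Mat. Iberoam.} 22, 893--953, 2006.

\bibitem{BMDG} A.~Banerjee, S.~Merugu, I.~S. Dhillon and J.~Ghosh. Clustering with Bregman divergences.
\emph{J. Mach. Learn. Res.} 6, 1705--1749, 2005.

\bibitem{CaGu} L.~A. Caffarelli and C.~E. Guti\'errez. Real analysis related to the Monge--Amp\`ere equation.
\emph{Trans. Amer. Math. Soc.} 348, 1075--1092, 1996.

\bibitem{Cayton} L.~Cayton. Fast nearest neighbor retrieval for Bregman divergences. In \emph{Proc. ICML},
112--119, 2008.

\bibitem{CG} F.~C\'erou and A.~Guyader. Nearest neighbor classification in infinite dimension.
\emph{ESAIM Probab. Stat.} 10, 340--355, 2006.

\bibitem{CKP} B.~Collins, S.~Kumari and V.~G. Pestov. Universal consistency of the $k$-NN rule in metric spaces
and Nagata dimension. \emph{ESAIM Probab. Stat.} 24, 914--934, 2020.

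\bibitem{CH} T.~M. Cover and P.~E. Hart. Nearest neighbor pattern classification.
\emph{IEEE Trans. Inform. Theory} 13, 21--27, 1967.

\bibitem{Devroye} L.~Devroye. On the almost everywhere convergence of nonparametric regression function
estimates. \emph{Ann. Statist.} 9, 1310--1319, 1981.

\bibitem{DGL} L.~Devroye, L.~Gy\"orfi and G.~Lugosi. \emph{A Probabilistic Theory of Pattern Recognition}.
Springer, 1996.

\bibitem{ELR} G.~Ewald, D.~G. Larman and C.~A. Rogers. The directions of the line segments and of the
$r$-dimensional balls on the boundary of a convex body in Euclidean space. \emph{Mathematika} 17, 1--20, 1970.

\bibitem{GPWW} L.~Gy\"orfi, V.~G. Pestov, H.~Walk and R.~Weiss. On $k$-nearest-neighbor regression in metric
spaces. arXiv:2610.41896, 2026.

\bibitem{Hatko} S.~Hatko. \emph{$k$-Nearest Neighbour Classification of Datasets with a Family of Distances}.
M.Sc. thesis, University of Ottawa, 2015. arXiv:1512.00001.

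\bibitem{LR} E.~Le Donne and S.~Rigot. Besicovitch covering property on graded groups and applications to
measure differentiation. \emph{J. Reine Angew. Math.} 750, 241--297, 2019.

\bibitem{Loj} S.~{\L}ojasiewicz. Sur le probl\`eme de la division. \emph{Studia Math.} 18, 87--136, 1959.

\bibitem{MAG} E.~M. Mirkes, J.~Allohibi and A.~N. Gorban. Fractional norms and quasinorms do not help to
overcome the curse of dimensionality. arXiv:2004.14230, 2020.

\bibitem{Morse} A.~P. Morse. Perfect blankets. \emph{Trans. Amer. Math. Soc.} 61, 418--442, 1947.

\bibitem{Pestov} V.~G. Pestov. Universal consistency of the $k$-NN rule in metric spaces and Nagata dimension.
III. arXiv:2512.17058, version of June 2026.

\bibitem{PW} T.~Pham and H.~Wagner. Fast kd-trees for the Kullback--Leibler divergence and other decomposable
Bregman divergences. In \emph{Proc. WADS}, LIPIcs 349, 2025.

\bibitem{Preiss} D.~Preiss. Dimension of metrics and differentiation of measures. In \emph{General Topology and
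its Relations to Modern Analysis and Algebra V}, 565--568. Heldermann, 1983.

\bibitem{Stone} C.~J. Stone. Consistent nonparametric regression. \emph{Ann. Statist.} 5, 595--645, 1977.

\bibitem{Zygmund} A.~Zygmund. \emph{Trigonometric Series}, Vol. II. Cambridge University Press, 1959.

\end{thebibliography}

\appendix

\section{Proofs}\label{s:proofs}

\subsection{Proof of the lower bound (Theorem \ref{theo:lower})}\label{s:proof_lower}

Fix a complete metric that induces the topology of $\Omega$. It is used only to measure diameters.

\paragraph{A closed set with large stars everywhere}
This step follows \cite[Proposition 3.12]{Pestov}. Let $O$ be the union of all open sets that are countable
unions of sets of finite degree. By the Lindel\"of property $O$ is itself such a union, so
$K=\Omega\setminus O$ is not empty. If an open set $V$ meets $K$, then $\deg(V\cap K)=\infty$. Otherwise the
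decomposition $V=(V\cap K)\cup(V\cap O)$ would give $V\subset O$.

\begin{lemma}\label{lem:split}
Let $U$ be an open set that meets $K$, and let $N\ge2$. There exist $z\in U$ and open sets $U_1,\dots,U_N$ of
arbitrarily small diameter, which meet $K$ and have their closures in $U$, such that
\begin{equation}\label{eq:split}
D(x,z)<D(x,y)\qquad\text{for all } x\in U_i \text{ and } y\in(\Omega\setminus U)\cup\bigcup_{l\ne i}U_l .
\end{equation}
The sets $U_i$ are pairwise disjoint and do not contain $z$.
\end{lemma}

\begin{proof}
By \textbf{A2}, a given point of $U\cap K$ has an open neighborhood $V\subset U$ such that $B(x,s)\subset U$ for
some $s>0$ and all $x\in V$. By \textbf{A1} we may shrink $V$ so that $D<s$ on $V\times V$. Take a star with
leaves $x_1,\dots,x_N\in V\cap K$ and hub $z$. By continuity, there are small open neighborhoods $U_i$ of $x_i$,
with closures in $V$, such that $D(x,z)<D(x,y)$ for $x\in U_i$, $y\in U_l$ and $l\ne i$. In particular
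$D(x,z)<s$ for $x\in U_i$. Hence $z\in U$, and $D(x,z)<s<D(x,y)$ for $y\notin U$. The last assertion holds
because \eqref{eq:split} is false for $y=x$ and for $y=z$.
\end{proof}

\paragraph{Definition of the law of $(X,Y)$}
Let $\delta=\epsilon/4$ and, for $j\ge1$,
\[
\delta_j=2^{-j}\delta,\qquad c_j=\frac{\delta_j^2}{4},\qquad \Lambda_j=\frac{2}{\delta_jc_{j+1}} .
\]
Note that $c_1=\epsilon^2/256$. Choose $N_j\ge2$ so large that
\begin{equation}\label{eq:harm}
H_j:=\sum_{i=1}^{N_j}\frac1i\ \ge\ \frac{1+\log\Lambda_j}{\delta_j}.
\end{equation}
We define open cells $U_v$ indexed by finite words, starting from $U_\emptyset=\Omega$. If $v$ has length
$j-1$, Lemma \ref{lem:split} applied to $U_v$ and $N_j$ provides a hub $z_v$ and cells
$U_{v1},\dots,U_{vN_j}$ of diameter at most $2^{-j}$.

Let $I=(I_j)_{j\ge1}$ have independent coordinates, with $\PP(I_j=i)=1/(iH_j)$ for $1\le i\le N_j$. Write
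$v_j=(I_1,\dots,I_j)$, and let $\xi(I)$ be the unique point of $\bigcap_jU_{v_j}$. Let
$\tau\in\{1,2,\dots,\infty\}$ be independent of $I$, with $\PP(\tau=j\mid\tau\ge j)=\delta_j$. We set
\[
(X,Y)=
\begin{cases}
(z_{v_{\tau-1}},\,1)&\text{if }\tau<\infty,\\
(\xi(I),\,0)&\text{if }\tau=\infty.
\end{cases}
\]
A hub belongs to no cell of the next generation, so it is not a value of $\xi$. Hence $Y$ is a function of $X$
and $\R^*=0$. Moreover $\PP(\tau<\infty)\le\delta$. The masses $m_j=\mu(U_{v_j})$ satisfy
\begin{equation}\label{eq:masses}
m_0=1,\qquad m_j=\frac{(1-\delta_j)\,m_{j-1}}{I_jH_j},\qquad \mu(\{z_{v_{j-1}}\})=\delta_jm_{j-1}.
\end{equation}

\paragraph{Trapping levels}
Fix $t\in(0,c_1]$. We say that $j\ge1$ is a \emph{trapping level} of $I$ for $t$ if
\begin{equation}\label{eq:trap}
c_jm_{j-1}\ge t\qquad\text{and}\qquad m_j<\delta_jt/2 .
\end{equation}
Let $j\ge1$ be the first index such that $c_{j+1}m_j<t$. It satisfies the first inequality in \eqref{eq:trap}.
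If it is not trapping, then
\[
\delta_jt/2\le m_j<t/c_{j+1}.
\]
For a fixed $j$, and conditionally on $I_1,\dots,I_{j-1}$, these inequalities and \eqref{eq:masses} confine
$I_j$ to an interval of the form $[a,\Lambda_ja]$. The sum of $1/i$ over the positive integers of such an
interval is at most $1+\log\Lambda_j$. By \eqref{eq:harm} and a union bound over $j$,
\begin{equation}\label{eq:notrap}
\PP(I\text{ has no trapping level for }t)\le\delta\qquad\text{for every }t\in(0,c_1].
\end{equation}

\paragraph{Control of the training sample}
Draw a training sample of size $n$, independent of $(I,\tau)$. Let $a_j$ be the number of observations in
$U_{v_j}$, and $b_j$ the number of observations equal to $z_{v_{j-1}}$. Given $I$, these variables are binomial
with means $nm_j$ and $\beta_j=n\delta_jm_{j-1}$. Let $\mathcal E$ be the event that, for every $j\ge1$,
\[
a_j\le nm_j/\delta_j,\qquad\text{and}\qquad b_j\ge\beta_j/2\ \text{ whenever }\ \beta_j\ge4/\delta_j .
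\]
The inequalities of Markov and Chebyshev give $\PP(\mathcal E^c)\le\sum_j2\delta_j=2\delta$. The event
$\mathcal E$ does not depend on $k$.

\paragraph{Lower bound on the risk}
Let $1\le k\le c_1n$. Suppose that $\mathcal E$ holds and that $j$ is a trapping level for $t=k/n$. Then
$a_j<k/2$. Also $\beta_j\ge4k/\delta_j$, so that $b_j\ge k$. An observation outside
$U_{v_j}\cup\{z_{v_{j-1}}\}$ lies either outside $U_{v_{j-1}}$ or in another child of this cell. By
\eqref{eq:split}, it is strictly farther from $\xi(I)$ than the $b_j$ observations at the hub, and so it is not
among the $k$ nearest neighbors. More than $k/2$ of these neighbors are therefore at the hub, and
$\Phi_{n,k}(\xi(I))=1$. This is an error when $\tau=\infty$.

Let $\pi$ be the conditional probability of $\mathcal E^c$ given the training sample. By \eqref{eq:notrap},
\[
\R(\Phi_{n,k})\ge1-\PP(\tau<\infty)-\delta-\pi\ge1-2\delta-\pi\qquad\text{for all }1\le k\le c_1n .
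\]
Since $\EE\pi\le2\delta$ and $4\delta=\epsilon$, the theorem follows. \hfill$\square$

\subsection{Proofs of Proposition \ref{prop:max} and Theorem \ref{theo:upper}}\label{s:proof_upper}

\begin{proof}[Proof of Proposition \ref{prop:max}]
We linearize the maximal function and estimate the adjoint operator, as in the classical method of Kolmogorov,
Seliverstov and Plessner \cite[Chapter XIII]{Zygmund}. We may assume that $A$ is not empty. Put
$\Gamma=\gamma(\gamma+1)$.

Let $r:\Omega\to(0,\infty)$ be Borel, let $B_x=B(x,r(x))$, and let $\theta>0$. Define
\[
W(x,z)=\frac{\one_{\{z\in B_x\}}}{\mu(B_x)}\quad\text{if $x\in A$ and $\mu(B_x)\ge\theta$},
\qquad W(x,z)=0\quad\text{otherwise}.
\]
This kernel is Borel and bounded. It defines a bounded operator $Tf(x)=\int W(x,z)f(z)\,d\mu(z)$ on $L^2(\mu)$,
with adjoint $T^*g(z)=\int W(x,z)g(x)\,d\mu(x)$.

Let $g\in L^2(\mu)$ be nonnegative, and let $z$ be such that $T^*g(z)>0$. Draw independent points
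$\xi_0,\dots,\xi_\gamma$ from the probability measure $g(x)W(x,z)\,d\mu(x)/T^*g(z)$. Almost surely they belong
to $A$ and satisfy $D(\xi_i,z)\le r(\xi_i)$. They cannot be the leaves of a star with hub $z$. Hence there is an
ordered pair $i\ne j$ with
\[
D(\xi_i,\xi_j)\le D(\xi_i,z)\le r(\xi_i).
\]
There are $\Gamma$ ordered pairs, and they all have the same law. Therefore $\PP(\xi_1\in B_{\xi_0})\ge1/\Gamma$,
that is,
\[
(T^*g(z))^2\le\Gamma\iint g(x)g(x')\,W(x,z)W(x',z)\,\one_{\{x'\in B_x\}}\,d\mu(x)\,d\mu(x').
\]
This also holds when $T^*g(z)=0$. Now $W(x,z)\one_{\{x'\in B_x\}}\le W(x,x')$ and $\int W(x',z)\,d\mu(z)\le1$.
Integrating in $z$, we obtain
\[
\|T^*g\|^2\le\Gamma\iint g(x)g(x')W(x,x')\,d\mu(x)\,d\mu(x')
=\Gamma\langle T^*g,g\rangle\le\Gamma\,\|T^*g\|\,\|g\| .
\]
As the kernel is nonnegative, it follows that $\|T\|=\|T^*\|\le\Gamma$.

Given $f$ and a finite set of positive rational radii, let $r(x)$ be the first of these radii that maximizes the
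average of $|f|$ over $B(x,r)$. Apply the bound to $|f|$, let $\theta\downarrow0$, and then let the finite set
increase to all positive rationals. Every ball $B(x,r)$ is a decreasing intersection of balls with rational
radii, so the supremum over rational radii equals $Mf(x)$. Monotone convergence concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:upper}]
Let $A$ be a closed set of finite degree, and let $Lf(x)$ be the upper limit of the average in \eqref{eq:diff}.
If $h$ is bounded and continuous, then $Lh=0$ on the support of $\mu$ by \textbf{A2}. Consequently
\[
Lf\le M(f-h)+|f-h| .
\]
Such functions $h$ are dense in $L^2(\mu)$, so Proposition \ref{prop:max} shows that $Lf=0$ almost everywhere on
$A$. Countably many sets $A$ cover $\Omega$, which proves i). Part ii) follows from i) and Proposition
\ref{prop:risk}.
\end{proof}

\subsection{Proof of Theorem \ref{theo:analytic}}\label{s:proof_analytic}

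Since $D\ge0$ vanishes on the diagonal, so does its gradient. Differentiating the identities
$\nabla_1D(x,x)=\nabla_2D(x,x)=0$ shows that the Hessians of $D$ in its first and in its second argument both
equal $G(x)$ at $(x,x)$.

We use the inequality of {\L}ojasiewicz \cite{Loj} in the following form. If a real analytic function $F$ on an
open subset of a Euclidean space has a nonempty zero set $Z$, then on each compact subset
$|F|\ge\kappa\operatorname{dist}(\cdot,Z)^q$ for some $\kappa>0$ and some integer $q\ge1$. The zero set of $D$
is the diagonal.

\begin{lemma}\label{lem:stratum}
Let $\sigma$ be an analytic embedding of an open set $Q\subset\RR^l$ into $\Omega$, with $l\ge1$. Suppose that
the matrix $J(t)=\sigma'(t)^{\top}G(\sigma(t))\,\sigma'(t)$ is invertible at $t_0$. Then $t_0$ has a
neighborhood $Q_1$ such that $\deg(\sigma(Q_1))<\infty$.
\end{lemma}

\begin{proof}
After an affine change of the parameter, $t_0=0$ and $J(0)=2I$. Put
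\[
x_0=\sigma(0),\qquad H(t,t')=D(\sigma(t),\sigma(t')),\qquad F_z(t)=D(\sigma(t),z).
\]
We have $\nabla_2H(t,t)=0$, $\nabla_2^2H(0,0)=2I$, $\nabla F_{x_0}(0)=0$ and $\nabla^2F_{x_0}(0)=2I$. Choose a
closed ball $V_0\subset\Omega$ centered at $x_0$, and then a small closed ball $Q_0\subset Q$ centered at $0$
with $\sigma(Q_0)\subset V_0$. There are constants $C,\kappa>0$ and an integer $q\ge1$ such that, for
$t,t'\in Q_0$ and $z,z'\in V_0$,
\begin{align}
|\nabla_2H(t,t')-2(t'-t)|&\le|t'-t|/8,\label{eq:a}\\
\|\nabla^2F_z(t)-\nabla^2F_{z'}(t)\|&\le2C\,|z-z'|,\label{eq:b}\\
D(z',z)&\ge\kappa\,|z-z'|^q.\label{eq:c}
\end{align}

\emph{Projection of the hub.} By the implicit function theorem, there is a continuous map $t_*$ from a
neighborhood $V_1\subset V_0$ of $x_0$ into $Q_0$ such that $t_*(x_0)=0$ and $\nabla F_z(t_*(z))=0$. The
quantity $h(z)=|z-\sigma(t_*(z))|$ tends to zero as $z\to x_0$. The hub of a star with at least two leaves
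satisfies $D(x_1,z)<D(x_1,x_2)$. By \textbf{A1} and \textbf{A2}, it is therefore close to $x_0$ when the leaves
are. Thus, for any $h_0>0$, there is a neighborhood $Q_1\subset Q_0$ of $0$ such that every star with at least
two leaves in $\sigma(Q_1)$ has its hub $z$ in $V_1$, with $h(z)\le h_0$.

Fix such a star, and write $t_*=t_*(z)$, $x_*=\sigma(t_*)$ and $h=h(z)$. At $t_*$, the function $F_z-F_{x_*}$
has value $D(x_*,z)$ and zero gradient. Taylor's formula, \eqref{eq:b} and \eqref{eq:c} give
\begin{equation}\label{eq:hub}
F_z(t_*+u)\ge H(t_*+u,t_*)+\kappa h^q-Ch|u|^2\qquad\text{whenever }t_*+u\in Q_0 .
\end{equation}

\emph{Two leaves in the same cone.} Cover $\RR^l$ by finitely many cones with apex $0$, in each of which
$u\cdot v\ge\frac78|u||v|$ for all $u,v$. Consider two leaves $\sigma(t_*+u)$ and $\sigma(t_*+v)$ such that $u$
and $v$ lie in the same cone and $|v|\le|u|$. By \eqref{eq:a},
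\begin{align*}
H(t_*+u,t_*+v)-H(t_*+u,t_*)&=\int_0^1\nabla_2H(t_*+u,t_*+sv)\cdot v\,ds\\
&\le|v|^2-2\,u\cdot v+\tfrac14|u||v|\ \le\ -\tfrac12|u||v| .
\end{align*}
The star condition reads $F_z(t_*+u)<H(t_*+u,t_*+v)$. Together with \eqref{eq:hub}, it yields
\begin{equation}\label{eq:key}
\kappa h^q+\tfrac12|u||v|<Ch|u|^2 .
\end{equation}
In particular $h>0$, $|v|<2Ch|u|$ and $\kappa h^q<Ch|u|^2$.

\emph{Counting the leaves.} Suppose that one cone contains $q+2$ leaves, with
$|u_0|\ge\dots\ge|u_{q+1}|$. Applying \eqref{eq:key} to consecutive pairs gives $|u_q|\le(2Ch)^q|u_0|$, and then
\[
\kappa h^q<Ch|u_q|^2\le C(2C)^{2q}(\operatorname{diam}Q_0)^2\,h^{2q+1}.
\]
This is impossible for $0<h\le h_0$ if $h_0$ is small enough, depending only on $C$, $\kappa$, $q$ and $Q_0$.
With this choice of $h_0$, each cone contains at most $q+1$ leaves.
\end{proof}

\paragraph{Stratification}
We show by induction on $l$ that every embedded analytic submanifold of $\Omega$ of dimension $l$ is a countable
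union of sets of finite degree. The case $l=d$ is the theorem. For $l=0$ the submanifold is countable, and a
singleton has degree one.

Let $l\ge1$. It is enough to treat the image of an open ball $Q\subset\RR^l$ under an analytic embedding
$\sigma$. We claim that the analytic function $\Delta=\det J$ is not identically zero. Otherwise, on the open
set where the rank of $J$ is maximal, the kernels of $J$ form a smooth bundle of positive rank. This bundle has
a local nonvanishing smooth section. If $t(s)$ is an integral curve of that section, then $c=\sigma\circ t$
satisfies $c'\ne0$ and $c'^{\top}G(c)\,c'=0$. Since $G$ is positive semidefinite, $G(c)\,c'=0$, which
contradicts \textbf{A4}.

By Lemma \ref{lem:stratum} and the Lindel\"of property, $\sigma(\{\Delta\ne0\})$ is a countable union of sets of
finite degree. At each zero of $\Delta$, some partial derivative of $\Delta$ is nonzero, by analyticity.
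Considering one of minimal order, we see that
\[
\{\Delta=0\}\subset\bigcup_{\alpha\in\mathbb N^l}
\{t\in Q:\ \partial^\alpha\Delta(t)=0,\ \nabla\partial^\alpha\Delta(t)\ne0\}.
\]
Each set on the right is empty or an embedded analytic submanifold of dimension $l-1$. The induction hypothesis
applies to its image under $\sigma$. \hfill$\square$

\subsection{Proof of Theorem \ref{theo:bregman}}\label{s:proof_bregman}

\paragraph{Proof of i)}
Both dissimilarities are analytic, and $G=\nabla^2\varphi$ for both. If $G(c)\,c'=0$ along a curve $c$, then
$\nabla\varphi\circ c$ is constant. The gradient of a strictly convex function is injective, so $c$ is constant.
Hence \textbf{A4} holds and Theorem \ref{theo:analytic} applies.

\paragraph{Proof of ii)}
Choose a $C^\infty$ function $\rho$ on $[0,\infty)$ with $\rho(0)=\rho'(0)=0$ and $\rho'(1)=1$, such that
$\rho''$ is constant near $0$ and near infinity, is positive away from $1$, and vanishes to infinite order at
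$1$. Then $\varphi(y)=\rho(|y|)$ is $C^\infty$ and strictly convex on $\RR^d$. Let $D=D^{(2)}_\varphi$. For
$|x|=1$ we have $\nabla\varphi(x)=x$, so that
\[
D(x,y)=w(|y|)+|y|-x\cdot y,\qquad\text{where } w(r)=\rho(r)-\rho(1)-(r-1).
\]
The function $w$ vanishes to infinite order at $1$.

Write $e(\theta)=(\cos\theta,\sin\theta,0,\dots,0)$. Given an angle $\theta$, an integer $m$ and $h\in(0,1)$, put
\[
z=(1-h)\,e(\theta),\qquad \theta_i=(h/4)^i,\qquad x_i=e(\theta+\theta_i),\qquad 1\le i\le m .
\]
For $j\ne i$ we have $(1-h/4)\theta_i\le|\theta_i-\theta_j|\le1$. Using $1-\cos a=2\sin^2(a/2)$ and the
concavity of the sine, we get
\[
D(x_i,x_j)=1-\cos(\theta_i-\theta_j)\ge(1-h/4)^2(1-\cos\theta_i)\ge(1-h/2)(1-\cos\theta_i).
\]
On the other hand, $D(x_i,z)=w(1-h)+(1-h)(1-\cos\theta_i)$. The configuration is therefore a star as soon as
\[
w(1-h)<\frac h2\,(1-\cos\theta_m).
\]
The right side is of order $h^{2m+1}$, so this holds for all small $h$. It follows that every arc of the circle
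$\{e(\theta)\}$ has infinite degree. By Baire's theorem on this circle, \textbf{A3} fails.

Finally, let $\psi$ be the convex conjugate of $\varphi$. Since $\rho'$ is an increasing bijection of
$[0,\infty)$, the map $\nabla\varphi$ is a homeomorphism of $\RR^d$, and $\psi$ is a generator with
$\nabla\psi=(\nabla\varphi)^{-1}$. The identity
\[
D_\psi(\nabla\varphi(x),\nabla\varphi(y))=D_\varphi(y,x)
\]
shows that $\nabla\varphi$ maps the stars of $D^{(2)}_\varphi$ onto those of $D^{(1)}_\psi$. Hence \textbf{A3}
fails for $D^{(1)}_\psi$ too. \hfill$\square$

\subsection{A technical result}

The passage from differentiation to risk is due to Devroye \cite{Devroye} in $\RR^d$, and to C\'erou and Guyader
\cite{CG} in metric spaces; see \cite[Section 2.3]{Pestov} for the precise hypothesis. We repeat the argument to
make clear that it uses no metric property.

\begin{prop}\label{prop:risk}
Assume \textbf{A1} and \textbf{A2}, and suppose that \eqref{eq:diff} holds for $f=\eta$. Then $\Phi_{n,k_n}$ is
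consistent for every admissible sequence, and $\limsup_n\EE\R(\Phi_{n,1})\le2\R^*$.
\end{prop}

\begin{proof}
Let $k=k_n$ satisfy $k_n/n\to0$. Fix a point $x$ of the support of $\mu$ at which \eqref{eq:diff} holds. Let
$\omega(r)$ be the supremum of the averages of $|\eta-\eta(x)|$ over the balls $B(x,t)$ with $0<t\le r$, and put
$\omega(0)=0$. Then $\omega\le1$ and $\omega(r)\to0$ as $r\to0$. The inequality
\[
\int_B|\eta-\eta(x)|\,d\mu\le\omega(r)\,\mu(B)
\]
holds for $B=B(x,r)$, and by monotone convergence for $B=B^-(x,r):=\{D(x,\cdot)<r\}$. This includes $r=0$,
since $B(x,0)=\{x\}$.

Let $(R,\zeta)$ be the $(k+1)$th smallest of the pairs $(D(x,X_i),\zeta_i)$. Given $(R,\zeta)$, the $k$ nearest
neighbors, listed in random order, are independent with a common law proportional to
$(1-\zeta)\,\mu|_{B^-(x,R)}+\zeta\,\mu|_{B(x,R)}$. Moreover $R\to0$ in probability, because every ball of
positive radius centered at $x$ has positive mass. Therefore
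\begin{equation}\label{eq:bias}
\EE\Big[\frac1k\sum_{i=1}^k|\eta(X_{(i)}(x))-\eta(x)|\Big]\le\EE\,\omega(R)\longrightarrow0 .
\end{equation}
The labels are independent given the $X_i$ and the $\zeta_i$, so
$\EE|\hat\eta_{n,k}(x)-\eta(x)|\le\EE\,\omega(R)+1/(2\sqrt k)$. Consistency follows by dominated convergence
from the bound $\R(\Phi_{n,k})-\R^*\le2\int|\hat\eta_{n,k}-\eta|\,d\mu$ of \cite[Theorem 2.2]{DGL}. For $k=1$,
\eqref{eq:bias} gives $\EE\R(\Phi_{n,1})\to2\,\EE[\eta(X)(1-\eta(X))]\le2\R^*$.
\end{proof}

\section{Bregman divergences and bounded densities}\label{s:densities}

\subsection{A covering lemma}

Fix a closed Euclidean ball $\Omega_0\subset\Omega$. The \emph{section} with center $a\in\Omega_0$ and height
$t>0$ is the convex body
\[
S(a,t)=\{y\in\Omega_0: D_\varphi(y,a)\le t\}.
\]
For $\lambda\ge1$, convexity gives $S(a,\lambda t)\subset a+\lambda(S(a,t)-a)$, and hence
$|S(a,\lambda t)|\le\lambda^d|S(a,t)|$. We also use Minkowski's classical inclusion: a convex body
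$S\subset\RR^d$ with centroid $b$ satisfies
\begin{equation}\label{eq:mink}
-(S-b)\subset d\,(S-b),\qquad\text{and so}\qquad|2S-S|\le(d+2)^d|S| .
\end{equation}
Covering theorems for sections were proved by Caffarelli and Guti\'errez \cite{CaGu} under a doubling condition
on the Monge--Amp\`ere measure of $\varphi$. The lemma below is a Vitali selection performed on shrunken
sections, in the spirit of the cap coverings of \cite{ELR}.

\begin{lemma}\label{lem:cover}
Let $E\subset\RR^d$ be Borel and $\alpha\in(0,1]$. Let $\mathcal S$ be a family of sections such that
$|E\cap S|\ge\alpha|S|$ for all $S\in\mathcal S$. There are countably many sections $S_i^*$, each containing a
member of $\mathcal S$, such that every member of $\mathcal S$ lies in some $S_i^*$ and
\[
\sum_i|S_i^*|\le C(d,\alpha)\,|E| .
\]
\end{lemma}

\begin{proof}
Let $\varepsilon=\alpha/(2d)$. The \emph{core} of a section $S$ with centroid $b$ is
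$S^\circ=\varepsilon b+(1-\varepsilon)S$. Since $|S\setminus S^\circ|\le d\varepsilon|S|$, we have
$|E\cap S^\circ|\ge\alpha|S|/2$ for $S\in\mathcal S$.

We may assume that all heights are at most $\max_{\Omega_0\times\Omega_0}D_\varphi$. Sort $\mathcal S$ into
dyadic classes of heights, starting with the largest. In each class, select a maximal subfamily whose cores are
disjoint from each other and from those already selected. The selected sections $S_i=S(a_i,t_i)$ are countably
many, and $\sum_i|S_i|\le2|E|/\alpha$.

Let $S=S(a,t)\in\mathcal S$ have centroid $b$. By maximality, $S^\circ$ contains a point $y_0$ of some $S_i$
with $t\le2t_i$. The function
\[
g(y)=D_\varphi(y,a_i)-D_\varphi(y,a)+t
\]
is affine, and $g\ge D_\varphi(\cdot,a_i)\ge0$ on $S$. Since $y_0\in S^\circ\cap S_i$, we get
$\varepsilon g(b)\le g(y_0)\le3t_i$. By \eqref{eq:mink}, a nonnegative affine function on $S$ is at most $d+1$
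times its value at $b$. Hence $S\subset S_i^*:=S(a_i,\lambda t_i)$ with $\lambda=3(d+1)/\varepsilon$. The lemma
holds with $C(d,\alpha)=2\lambda^d/\alpha$.
\end{proof}

Let $\mathcal H_\alpha(E)$ be the union of the sets $2S-S$ over all sections $S$ with $|E\cap S|\ge\alpha|S|$.
By Lemma \ref{lem:cover} and \eqref{eq:mink}, its outer measure satisfies
\begin{equation}\label{eq:halo}
|\mathcal H_\alpha(E)|\le(d+2)^d\,C(d,\alpha)\,|E| .
\end{equation}

\subsection{From star-shaped balls to sections}

\begin{lemma}\label{lem:dual}
There is a constant $\kappa_d\in(0,1]$ with the following property. Let $x\in\Omega_0$ and $r>0$, and let
$B=B(x,r)\cap\Omega_0$, where the ball is taken for $D^{(1)}_\varphi$ or for $D^{(2)}_\varphi$. If
$|E\cap B|\ge\alpha|B|$, then $x\in\mathcal H_{\kappa_d\alpha}(E)$.
\end{lemma}

\begin{proof}
For $D^{(2)}_\varphi$, the set $B$ is a section that contains $x$, and there is nothing to prove. Consider
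$D^{(1)}_\varphi$, and denote by $\ell_a\le\varphi$ the affine function tangent to $\varphi$ at $a$. Then
\[
B=\{y\in\Omega_0:\ \ell_y(x)\ge\varphi(x)-r\}.
\]
For $y\in B\setminus\{x\}$, let $m=(x+y)/2$ and $T_y=S(m,D_\varphi(y,m))$. This section contains $m$ and $y$, so
$x=2m-y\in2T_y-T_y$. We claim that
\begin{equation}\label{eq:incl}
T_y\subset2B-x .
\end{equation}
Let $w\in T_y$, so that $\ell_m(w)-\varphi(w)\ge\ell_m(y)-\varphi(y)$, and let $w'=(x+w)/2\in\Omega_0$. Then
\begin{align*}
\ell_{w'}(x)=2\varphi(w')-\ell_{w'}(w)
&\ge2\ell_m(w')-\varphi(w)=\ell_m(x)+\ell_m(w)-\varphi(w)\\
&\ge\ell_m(x)+\ell_m(y)-\varphi(y)=2\varphi(m)-\varphi(y)\\
&\ge2\ell_y(m)-\ell_y(y)=\ell_y(x).
\end{align*}
Hence $w'\in B$, which proves \eqref{eq:incl}.

We apply Lemma \ref{lem:cover} to the family $(T_y)$, the set $2B-x$ and the proportion $1$. It gives sections
$T_i^*$ that cover $B\setminus\{x\}$, such that $x\in2T_i^*-T_i^*$ for every $i$ and
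$\sum_i|T_i^*|\le2^dC(d,1)|B|$. With $\kappa_d=1/(2^dC(d,1))$, we obtain
\[
\sum_i|E\cap T_i^*|\ge\alpha|B|\ge\kappa_d\alpha\sum_i|T_i^*| .
\]
Thus $|E\cap T_i^*|\ge\kappa_d\alpha|T_i^*|$ for some $i$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:density}}

Let $f$ be a Borel function on $\Omega_0$ with $|f|\le1$, and let $\alpha,\delta\in(0,1)$. By Lusin's theorem,
there is a continuous function $h$ on $\Omega_0$, with $|h|\le1$, such that $E=\{f\ne h\}$ has measure at most
$\delta$. Let $x$ be an interior point of $\Omega_0$ that lies outside $E\cup\mathcal H_{\kappa_d\alpha}(E)$.
For small $r$ we have $B(x,r)\subset\Omega_0$ by \textbf{A2}, and $|E\cap B(x,r)|<\alpha|B(x,r)|$ by Lemma
\ref{lem:dual}. Since $h$ is continuous and $f(x)=h(x)$,
\[
\limsup_{r\downarrow0}\frac1{|B(x,r)|}\int_{B(x,r)}|f(y)-f(x)|\,dy\le2\alpha .
\]
By \eqref{eq:halo}, the outer measure of the excluded set tends to zero with $\delta$. Letting $\delta\to0$ and
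then $\alpha\to0$, we find that this upper limit vanishes for almost every $x\in\Omega_0$.

Let $p$ be the density of $\mu$. We apply the preceding result to $\eta$ and to a multiple of $p$, which is
bounded on $\Omega_0$. For almost every $x\in\Omega_0$, as $r\downarrow0$,
\[
\frac{\mu(B(x,r))}{|B(x,r)|}\longrightarrow p(x),\qquad
\frac1{|B(x,r)|}\int_{B(x,r)}|\eta-\eta(x)|\,d\mu\longrightarrow0 .
\]
Now $p>0$ holds $\mu$-almost everywhere, and countably many balls $\Omega_0$ cover $\Omega$. Hence
\eqref{eq:diff} holds for $f=\eta$, and Proposition \ref{prop:risk} gives the result. \hfill$\square$

\end{document}
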